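# Exact Equilibria of Bertrand Networks Require Exponential Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a Bertrand network, each seller posts one price to its captive buyers and to the markets it shares with its neighbours. We prove that the equilibrium revenue vectors of such a game can encode exactly the fixed points of a piecewise-linear program with exponential running time. Consequently, approximating one price probability of *any* exact equilibrium to within 0.01 is EXP-hard, and takes time 2^{Ω(n)} for n sellers with no complexity assumption. Testing a revenue vector is EXP-complete. Deciding whether a seller can earn a given revenue is NEXP-complete. In some networks every equilibrium has exponentially many price intervals, which answers a question of Hajiaghayi and Shin.

## 1. Introduction

A *Bertrand network* G is a graph on n sellers. Seller v has captive buyers of mass α_v ≥ 0, and each edge vw is a shared market of mass β_vw > 0. Sellers simultaneously choose prices in [0,1]. Each shared market goes to the cheaper endpoint, with ties split equally. A seller's revenue is its price times the mass it serves.

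The masses are rational, with total bit length L. *Equilibrium* means exact mixed Nash equilibrium, and Rev(G) is the set of equilibrium revenue vectors.

### Previous results

Babaioff, Lucier and Nisan [1] proved that equilibria exist and computed them on trees with one captive market. They asked about general graphs. The best known results are those of Hajiaghayi and Shin [2]:

- Finding an ε-equilibrium is PPAD-complete for a small constant ε.
- Every u ∈ Rev(G) is realized by an equilibrium with at most 2^n price intervals. A *prescribed* u can require 2^{Ω(n)} intervals.
- One can find an equilibrium, or test whether u ∈ Rev(G), in time 2^{2^{O(n)}} poly(L).

They ask whether every network has *some* equilibrium of polynomial size, and whether the doubly exponential running time can be improved.

The best known hardness for exact equilibria was thus PPAD-hardness. Exponential-time hardness is known for one-shot games whose payoffs are given by circuits or formulas [3,4]. A Bertrand network, by contrast, is just a weighted graph.

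### New results

A *loop program* has finitely many real registers and uses the instructions

v_i ← 0,  v_i ← v_i/2,  v_i ← max(v_i,0),  v_i ← v_i ± v_j (i ≠ j).

It consists of a prefix, a body and a suffix, each a list of instructions, and an integer k ≥ 1 in unary. The registers start at (θ_1,…,θ_m,1,0,…,0). The prefix is executed once, the body **2^k times**, and the suffix once. The output is the first m registers, clipped to [0,1]. This defines a continuous map f: ℝ^m → [0,1]^m, whose set of fixed points we denote by Fix f.

**Theorem 1 (universality).** From a loop program one can construct in polynomial time a Bertrand network G, distinguished sellers v_1,…,v_m, and an injective rational affine map Ψ such that

**Rev(G) = Ψ(Fix f).**

Moreover:

(a) The revenue of v_i is a strictly increasing affine function of θ_i. In every equilibrium with revenues Ψ(θ), seller v_i charges at least 1/6 with probability 0.5 + 0.03θ_i.

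(b) If the body is nonempty, then in every equilibrium some seller's support has at least 2^{k−1} connected components.

(c) If the body length and the number of registers are bounded, then n = O(k + prefix length + suffix length).

**Theorem 2.**

1. Given G and a seller v, it is EXP-hard to output a number within 0.01 of Pr[v charges at least 1/6] in some equilibrium. For some c > 0, no algorithm does this in time 2^{cn} poly(L). Both statements hold even when |Rev(G)| = 1.
2. Deciding whether a rational vector u lies in Rev(G) is EXP-complete. It can be done in time 2^{O(n)} poly(L).
3. Deciding whether a given seller earns at least a given amount in some equilibrium is NEXP-complete. So is deciding whether |Rev(G)| ≥ 2.
4. For every k there is a network with O(k) sellers and exactly 2^{2^k} equilibrium revenue vectors, in which every equilibrium has a support with at least 2^{k−1} components.

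Part 4 answers the first question of [2] negatively. On the second question, part 2 removes one exponential for testing. Part 3 shows that this is impossible for optimizing over equilibria unless EXP = NEXP.

For finding a single equilibrium there is a similar barrier. A *Sperner colouring* of {0,…,2^w−1}² uses three colours: colour 1 on the left side, colour 2 on the rest of the bottom side, and colour 0 on the rest of the boundary. Some unit square then has all three colours. Finding one is PPAD-complete for colourings given by circuits [5], and needs 2^{Ω(w)} queries in the black-box model [6].

**Theorem 3.** Suppose some point of Rev(G) can always be computed to t bits in time 2^{2^{o(n)}} poly(L,t). Then, for every sequence of Sperner colourings evaluated by a single algorithm in time poly(w), a trichromatic square can be found in time 2^{w^{o(1)}}.

Our networks are complete graphs with masses of polynomial bit length. We do not treat sparse graphs or the question in [1,2] about generic instances.

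### Method

We regard the reciprocal price s = 1/p as time. The equilibrium conditions become a complementarity problem with prescribed endpoints (§2). One group of sellers forms a clock with exponentially many ticks (§4). At each tick, other sellers project a data vector onto a halfspace, and such projections execute the program up to a scale factor (§3). The data become doubly exponentially small, so no error in the projections can be tolerated. In our design, feedback on the clock changes only their timing. Finally, a small gadget supplies the input θ and is in equilibrium exactly when the output vanishes (§§5–6).

Twin sellers, and the subtraction of a matrix from a rank-one matrix, are taken from [2, §8]. Gamarnik and Katz [7] simulated counter machines by initial-value complementarity dynamics. Here the matrix must be symmetric and the drifts are unknowns.

## 2. From networks to a boundary-value problem

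Fix T = 14. For a continuous function f, define the running maximum

(ℳf)(s) = max(0, max_{1≤s'≤s} f(s')).

We use Skorokhod's lemma: a continuous nondecreasing Y ≥ 0 equals ℳf if and only if Y ≥ f, with equality on the support of dY. Here Y(1) > 0 counts as an atom at 1.

Consider a connected network with at least two sellers and a captive market. By [1, Theorem 1.2 and Lemma 4.2], in every equilibrium revenues are positive, prices are bounded away from 0, atoms occur only at price 1, and no two neighbours both have atoms. So U_v(s) = Pr[v charges at least 1/s] is continuous on [1,∞), and

u_v s − α_v − Σ_w β_vw U_w(s) ≥ 0, with equality on the support of dU_v.  (1)

Conversely, atomless distributions satisfying (1) form an equilibrium with revenues u. We call the left side of (1) the *slack*.

A *system* consists of a symmetric rational matrix R and rational vectors d and X̄ > 0, together with a rational κ > 0, such that

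- (C1) vᵀRv ≥ κ(Σ_i v_i)² for all v ≥ 0;
- (C2) (T−1)d_i > (RX̄)_i for all i.

A *solution* is a vector λ and a nondecreasing Lipschitz path X on [1,T] such that X(1) = 0, X(T) = X̄, and

r(s) := λs + d + RX(s) ≥ 0,  ∫ r_i dX_i = 0 for all i.

**Lemma 4.** From a system one can construct in polynomial time a network and positive rationals Γ, c with the following properties. The network has two sellers for each coordinate i, and two further sellers. Its equilibria correspond bijectively to solutions. The sellers of coordinate i have U = X_i/X̄_i and revenue X̄_i(Γ + cλ_i). The two further sellers have a fixed revenue.

*Proof.* Multiply R, d, λ, κ by a constant c > 0 so that |R_ij| ≤ 1/2. Then κ ≤ 1/2. Let

K₀ = max_i (|d_i| + Σ_j |R_ij| X̄_j),

and take Γ > K₀/κ + Σ_i X̄_i. Add a coordinate 0 with R_{0j} = R_{j0} = d_0 = 0 and X̄_0 = Γ(T−1) − Σ_{i≥1} X̄_i. Put C_ij = 1 − R_ij ≥ 1/2.

For each i ≥ 0, create two *twins* of type i, each with captive mass X̄_i(Γ − d_i). Join them by an edge of mass X̄_i² C_ii. Join sellers of different types i, j by an edge of mass X̄_i X̄_j C_ij/2.

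Consider any equilibrium.

*Twins agree.* Let v, v' be twins joined by an edge of mass β. Their slacks are βU_v − (D − u_v s) and βU_{v'} − (D − u_{v'} s), for the same bounded continuous function D. Skorokhod's lemma gives βU_v = ℳ(D − u_v s), so β = max_s (D(s) − u_v s). The right side is strictly decreasing in u_v. Hence u_v = u_{v'} and U_v = U_{v'}. Since twins are adjacent, they have no atoms.

For a seller v of type i, write X_i = X̄_i U_v, w_i = u_v/X̄_i and λ_i = w_i − w_0. Its slack divided by X̄_i is

ρ_i = w_i s − Γ + d_i − Σ_{j≥0} C_ij X_j = ρ_0 + λ_i s + d_i + (RX)_i.

Comparing two support points of dX_i shows that X_i is 2w_i-Lipschitz. Evaluating ρ_i at a support point of dX_0 shows that λ_i ≥ −K₀.

*The slack ρ_0 vanishes on [1,T].* Let T' be the last point of the union of the supports. At every s ≤ T' some slack is zero. Otherwise all slacks would increase until the next support point, where one of them must vanish. Hence, for almost every s < T', some ρ_i' is zero, and therefore X' ≠ 0.

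At such an s, suppose ρ_0 > 0. Then X_0' = 0. Let v = (X_i')_{i≥1} and V = Σ v_i = w_0 − ρ_0' > 0. Whenever v_i > 0 we have ρ_i' = 0. Multiplying these equations by v_i, summing, and using (C1) gives

ρ_0' V = −λ·v − vᵀRv ≤ K₀V − κV².

Thus (1−κ)ρ_0' ≤ K₀ − κw_0 < 0, because ρ_0(1) ≥ 0 gives w_0 ≥ Γ. So ρ_0 is nonincreasing on [1,T']. It vanishes somewhere in this interval, so ρ_0(T') = 0. This says w_0T' = ΓT, and in particular T' ≤ T.

Some slack vanishes at s = 1. If it were ρ_i with i ≥ 1, then w_i = Γ − d_i, and (C2) would give

ρ_i(T) = −(T−1)d_i + (RX̄)_i < 0.

Hence ρ_0(1) = 0. It follows that w_0 = Γ, T' = T and ρ_0 = 0 on [1,T]. So (λ,X) is a solution.

*Conversely,* let (λ,X) be a solution. Then λ_i ≥ −d_i ≥ −K₀. Almost everywhere v = X' satisfies vᵀRv = −λ·v, so Σ v_i ≤ K₀/κ < Γ. Therefore X_0 = Γ(s−1) − Σ_{i≥1} X_i increases from 0 to X̄_0. With w_0 = Γ and w_i = Γ + λ_i > 0, condition (1) holds on [1,T]. After T all slacks increase. ∎

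## 3. Programs as sequences of projections

A *valve* j has a nonzero normal a_j ∈ {0,±1}^D. *Firing* it with capacity c > 0 performs

x ← x − a_j · min(c, (a_j·x)⁺/|a_j|²).

This never increases the Euclidean norm |x|. If c ≥ |x|, it is the orthogonal projection onto {a_j·x ≤ 0}. Firing a and then −a with such capacities projects onto the hyperplane a·x = 0.

A *schedule* fires one list of valves once, a second list 2^k times cyclically, and a third list once. All entries of the lists are distinct valves, although they may have equal normals.

We call the first m coordinates of ℝ^D *ports* and identify ℝ^m with their span. The standard basis is e_1,…,e_D.

**Lemma 5.** From a loop program one can construct in polynomial time a schedule and a vector ξ, zero on the ports and with |ξ| ≤ 1, such that:

(a) For each port i, exactly six valves have a nonzero i-th coordinate, three of each sign. These *port valves* fire once each.

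(b) Start at x = ξ + θ with θ ∈ [−9,9]^m. Fire port valves with any capacities in [2,3], and other valves with any capacities of at least 400m. Then all ports end at zero if and only if θ ∈ Fix f.

*Proof.* Extend the program, using O(m) more registers, so that on input θ it leaves θ_i − f_i(θ) in register i. Use one coordinate for each register, and a scratch coordinate x_o that is zero between instructions. The register coordinates will hold the program's values multiplied by a common positive scale.

Each instruction is a sequence of projections.

- Zeroing a coordinate and taking its positive part are projections.
- To halve x_i, project onto x_i = x_o and then zero x_o.
- For v_i ← v_i ± v_j, halve x_i, project onto x_j = ±x_o, project onto x_i = x_o, and zero x_o. Then halve x_j once more and halve every other register twice. This performs the instruction and divides the scale by 4.

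The capacities suffice because |x| ≤ 9m+1 throughout.

Let e_i' be the basis vector of register i, and let ξ = e'_{m+1}/2. The schedule has four stages, with stages 1, 2 and 4 performed for every port i.

1. Fire ±(e_i − e_i'). Register i receives θ_i'/2. Here θ_i' = θ_i if |θ_i| ≤ 4. Otherwise θ_i' has the sign of θ_i and |θ_i'| ≥ 4.
2. Fire ±e_i. The port retains a value l_i with l_iθ_i ≥ 0, and l_i = 0 if |θ_i| ≤ 4.
3. Run the program. Register i now holds o_i = σ(θ_i' − f_i(θ')) for some σ > 0.
4. Fire ±(e_i − e_i'). The port becomes (1−t)l_i + t·o_i for some t ∈ (0,1/2].

If θ_i > 1, then l_i ≥ 0 and o_i > 0, so the port ends positive. If θ_i < 0, it ends negative. If θ ∈ [0,1]^m, then θ' = θ and l = 0, so the ports all end at zero exactly when θ = f(θ). ∎

We add 2D *cleanup valves*, with normals ±e_1,…,±e_D. They fire once each, after the schedule, and are not port valves. The *nominal capacity* of a valve is 5/2 if it is a port valve, and 400m+1 otherwise.

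## 4. The clock

In §§4–6, the factors hidden in O(·) estimates of real quantities have polynomial bit length and are computable in polynomial time. They do not depend on the small parameters η₀ and δ introduced below.

A *circuit* has gates i = 1,…,N with inputs

ℓ_i(s,Y) = c_i s − c_i' + Σ_{j<i} A_ij Y_j.

Its *nominal outputs* on [1,T] are Y_i* = ℳ[ℓ_i(s,Y*(s))]. Put Ȳ_i = Y_i*(T). We build a circuit from the following parts, given a parameter H ≥ 1.

**Ramps.** A ramp at t ∈ [2,12] has input s − t and output (s−t)⁺.

**Timers.** A timer with parameter τ ∈ {4,5} has three private ramps W_1, W_2, W_3, at t_1 = τ, t_2 = 3τ/2 − 1/4 and t_3 = 2τ. Its input is

H(s − τ + 1/2 − 2W_1 + 2W_2 − 2W_3).

Its output rises by H/2 on each of [τ−1/2, τ] and [2τ−1/2, 2τ], and is otherwise constant. Each port i gets a timer p_i with τ = 4 and a timer q_i with τ = 5. No gate reads a timer.

**Frequency doublers.** Let Λ(t) = dist(t, 2ℤ). If t = t(s) is continuous and nondecreasing with t(1) = 0, then

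Λ(2t) = 2t − 3ℳ[Λ(t) + t/3 − 2/3] − 3ℳ[t/3 − Λ(t)].  (2)

Indeed, as functions of t, the two running maxima have slope 4/3 on [1/2,1]+2ℤ and on [3/2,2]+2ℤ respectively, and slope 0 elsewhere. So the two sides have the same slopes and the same value at 0. Thus two *doubling gates* double the frequency of a triangle wave.

**Drivers.** Assign equally spaced times in (6,7) to the firings of the schedule, and equally spaced times in (10.5,11.5) to the cleanup firings. The firing times of one valve form an arithmetic progression of length J ∈ {1, 2^k}.

Using two ramps, form a function t(s) that rises linearly from 0 to 2J within (2,12), is otherwise constant, and equals 2l−1 at the valve's l-th firing. Starting from Λ(t/2J) = t/2J, identity (2) produces Λ(t) with 2log₂(2J) gates. For 0 < ω ≤ 1/4 put

ψ = Λ(t) − 1 + ω(t+1).

The l-th peak of ψ has height 2lω. The valve's l-th *slot* is the time interval where |t − (2l−1)| ≤ 3ω. The function ℳψ rises by 2ω in each slot, and ℳψ − ψ ≥ ω outside the slots.

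The valve's *driver* is the gate with input cψ/(2ω), where c is the nominal capacity. Choose ω, of polynomial bit length, so that all slots of all valves are disjoint and lie in (6,7) or (10.5,11.5).

**End corrections.** To the input of each doubling gate and each driver i, add

H_i(s−12)⁺ − (2−s)⁺,

using ramps at 12 and 2. The large constants H_i are chosen in the next proof. This does not change the nominal outputs on [1,12].

Given continuous perturbations η_i, consider the equations

Y_i = ℳf_i,  f_i(s) = ℓ_i(s,Y(s)) + η_i(s) − μ_i s,  Y_i(T) = Ȳ_i,  (3)

whose unknowns are the functions Y_i and the numbers μ_i.

**Lemma 6.** The H_i, the positive numbers Ȳ_i, and a rational η₀ > 0 can be computed in polynomial time so that the following holds. Equations (3) have a unique solution. It depends continuously on η, and

|μ_i| + ‖Y_i − Y_i*‖_∞ = O(‖η‖_∞),  Lip Y_i = O(1 + ‖η‖_∞ + Lip η).  (4)

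If ‖η‖_∞ ≤ η₀ and Lip η ≤ η₀, then:

(a) Y(1) = 0. Every gate other than a timer has Y_i(T) = f_i(T). For a ramp, f_i is strictly increasing and Y_i = f_i⁺.

(b) On [1,12], a driver is constant outside its slots. In each slot it rises by its nominal capacity, up to an error of 1/2. On [13,14] its slope is at least H.

(c) A timer is constant outside two intervals, its *pulses*, whose endpoints are within 1/20 of the nominal ones. On a pulse, Y_i = f_i has slope at least H/2. The two pulses end at the zeros of the perturbed inputs of W_1 and W_3 respectively.

*Proof.* Proceed in the order of the gates. Given Ȳ_i > 0, there is a unique μ_i with max f_i = Ȳ_i. If the rest of f_i changes by at most b in sup norm, then μ_i changes by at most b, because s ≥ 1. So Y_i changes by at most (1+T)b. Also, ℳ does not increase Lipschitz constants. This proves continuity and (4).

For small η₀, both f_i and Y_i are L_i-Lipschitz, where

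L_i = 1 + |c_i| + Σ_{j<i} |A_ij| L_j.

All gates have ℓ_i(1,0) ≤ −1, so Y(1) = 0. A ramp's input has slope 1 + O(η₀). A timer's input therefore has slopes H(±1 + O(η₀)), and the sign changes at the zeros of its three ramp inputs. With (4), this gives (c).

Outside its slots in [1,12], a driver's nominal output exceeds its nominal input by at least 1. With (4), this gives the claims of (b) on [1,12].

For a doubling gate or driver, write f_i = f_i° + H_iW, where W is the perturbed ramp at 12. The sup norm and Lipschitz constant of f_i° have a bound B_i that does not depend on H_i or on later choices. The function W is nondecreasing and has slope at least 1/2 on [12.5,14]. So, for s ∈ [13,14] and s' ≤ s,

W(s) ≥ 1/4,  W(s) − W(s') ≥ (s−s')/52.

Take H_i = 52(B_i+H). Then f_i(s) > 0 and f_i(s) − f_i(s') ≥ H(s−s'). This proves the remaining claims. The same calculation for the nominal circuit gives Ȳ_i = ℓ_i(T,Ȳ) > 0, which computes Ȳ_i.

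Since H_i multiplies only a ramp, each gate increases the bit length of these bounds by a polynomial additive amount. ∎

We also record that every gate satisfies

(T−1)c_i' − Ȳ_i + Σ_{j<i} A_ij Ȳ_j = −Tℓ_i(1,0) − (Ȳ_i − ℓ_i(T,Ȳ)) ≥ 1.  (5)

For a timer the value is H[14(τ−3/2) − (14−2τ)]. For the other gates the last parenthesis is zero.

## 5. The system

### Definition

Call the drivers and timers *split gates*, and identify each valve with its driver. Give each split gate j a variable z_j. Define

y = Σ_{valves j} a_j z_j,  x = ξ + Σ_{i≤m} (z_{p_i} + z_{q_i} − 100)e_i − y,

and

- Φ_j = a_j·x for each valve j,
- Φ_{p_i} = y_i − (z_{p_i} + 10z_{q_i} + 500)/34,
- Φ_{q_i} = y_i − (z_{q_i} + 10z_{p_i})/34.

Comparing mixed derivatives shows that Φ = b − Sz for a vector b and a *symmetric* matrix S.

Choose final values z̄_j as follows. For timers, z̄_j = 100. For valves, take z̄_j > 2^k(400m+2) such that x(z̄) = 0. This can be arranged by increasing the values of cleanup valves.

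Let K ≥ 10 bound every |Φ_j| on the box 0 ≤ z ≤ z̄. Build the circuit with

H = 10⁴K + max_j z̄_j.

Then Ȳ_j ≥ H > z̄_j for every split gate.

The system has one coordinate Y_i for each unsplit gate, and two coordinates z_j and Y_j − z_j for each split gate. The final values Ȳ and z̄ determine X̄ > 0. For a small δ > 0, define R and d by

½XᵀRX + d·X = Σ_i δ^i [½Y_i² − Σ_{j<i} A_ij Y_iY_j + (c_i' − h_i)Y_i] + δ^{N+1}[½zᵀSz − b·z].

The constants h_i are zero except on timers and their ramps. For a timer p and its ramp l ∈ {1,2,3}, let γ_l = δ^{p−i}A_{pi}, where i is the gate index of that ramp. Put

F_l(s,Y) = s − t_l + γ_l Y + h_l − μ̄_l s,

F_p(s,Y) = H(s − τ + 1/2 − 2F_1⁺ + 2F_2⁺ − 2F_3⁺) + h_p − μ̄_p s.

Choose first (h_l, μ̄_l) and then (h_p, μ̄_p) by linear interpolation so that

F_l(t_l, Y_p*(t_l)) = 0,  F_l(T,H) = T − t_l,  F_p(τ,H/2) = H/2,  F_p(2τ,H) = H.  (6)

All these constants are O(δ).

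We check (C1) and (C2). For X ≥ 0 we have 0 ≤ z ≤ Y. Substituting Ŷ_i = δ^{i/2}Y_i gives

XᵀRX ≥ (1 − O(√δ))|Ŷ|².

So (C1) holds with κ = δ^N/(2N). For a coordinate of gate i, the difference between the two sides of (C2) is δ^i times the quantity (5), plus O(δ^{i+1}). So (C2) holds. Here and below, a sufficiently small δ of polynomial bit length suffices.

### Runs

Write the entry of λ for the coordinate Y_i or Y_i − z_i as δ^i(μ_i − c_i). Write the entry for z_i as that number plus δ^{N+1}ν_i. Put φ_i = Φ_i(z) − ν_i s for split gates and φ_i = 0 for the others. Let

η_i = h_i + Σ_{j>i} δ^{j−i} A_ji Y_j + δ^{N+1−i} φ_i⁺.  (7)

With f_i as in (3), the entry of r for Y_i or Y_i − z_i is

δ^i(Y_i − f_i) + δ^{N+1}φ_i⁺,

and the entry for z_i is

δ^i(Y_i − f_i) + δ^{N+1}φ_i⁻.

By Skorokhod's lemma, solutions are therefore exactly the Lipschitz tuples (μ,ν,Y,z) with Y(1) = z(1) = 0 that satisfy:

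- (S1) Equations (3) hold with the perturbation (7).
- (S2) Almost everywhere, 0 ≤ z_j' ≤ Y_j', with z_j' = Y_j' where φ_j > 0, and z_j' = 0 where φ_j < 0.
- (S3) z(T) = z̄.

A *run* is such a tuple satisfying (S1), (S2) and ‖ν‖_∞ ≤ K, but not necessarily (S3).

**Lemma 7.** Every solution is a run. Every run satisfies Lemma 6(a)–(c). A run exists for every ν with ‖ν‖_∞ ≤ K.

*Proof.* In a solution, both z_j and Y_j − z_j increase somewhere. So φ_j is somewhere nonnegative and somewhere nonpositive. Since |Φ_j| ≤ K and s ≥ 1, we get |ν_j| ≤ K.

In a run, 0 ≤ z ≤ Y ≤ Ȳ. Hence (7) gives ‖η‖_∞ = O(δ) and Lip η = O(δ)(1 + Lip Y). Combining this with (4) gives Lip Y = O(1), and then Lip η = O(δ). So Lemma 6 applies.

For existence, consider the pairs (η,z) in which ‖η‖_∞ ≤ η₀, Lip η ≤ η₀, and each z_j is nondecreasing and L_j-Lipschitz with z_j(1) = 0 and z_j ≤ Ȳ_j. They form a compact convex set in the sup norm.

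Given such a pair, obtain Y from (3) and φ from z. Map the pair to the set of all (η̃,z̃), where η̃ is the right side of (7) and z̃ satisfies

z̃_j(1) = 0,  0 ≤ dz̃_j ≤ dY_j,  ∫φ_j⁻ dz̃_j = ∫φ_j⁺ d(Y_j − z̃_j) = 0.

This set is nonempty and convex, and it lies in the domain when δ is small. The conditions are preserved under uniform limits, so the map has a closed graph. A correspondence with these properties on a compact convex subset of a Banach space has a fixed point, by the Kakutani–Fan–Glicksberg theorem. A fixed point is a run. ∎

### Behaviour of a run

Every run follows this timetable.

| Time | Variables z_j that can change |
|---|---|
| near [3.5,4], then near [4.5,5] | the timers p_i, then the timers q_i |
| (6,7) | the scheduled valves, one at a time |
| near [7.5,8], then near [9.5,10] | the timers p_i, then the timers q_i |
| (10.5,11.5) | the cleanup valves, one at a time |
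| [12,14] | all valves |

If ν_j = 0 for a valve j, then (S2) says that each of its slots **performs exactly a firing of j on x**. The capacity is the increase of Y_j in that slot.

For a port i, the function y_i is zero on [1,6] and constant on [7,10.5]. By Lemma 5(a), |y_i| ≤ 9 on [1,10.5].

Fix a port and drop its index. Put π_p = −34ν_p and π_q = −34ν_q. Then 34φ_p = g_p − z_p and 34φ_q = g_q − z_q, where

g_p = 34y − 10z_q − 500 + π_p s,  g_q = 34y − 10z_p + π_q s.

**Lemma 8.** In every run, a timer j with parameter τ has μ_j = μ̄_j, and its pulses end exactly at τ and 2τ. If π_j ≥ 0, then on each pulse [s_0,s_1],

z_j(s_1) = max(z_j(s_0), g_j(s_1)).  (8)

*Proof.* On a pulse, g_j is affine with slope π_j ≤ 34K < H/2, and g_j ≤ 306 + 476K < H/5. The pulse has length at least 2/5, and z_j' ≥ H/2 whenever z_j < g_j. So z_j reaches g_j and then stays at or above it. Thus φ_j(s_1) ≤ 0. Since z_j increases only where z_j ≤ g_j, equation (8) follows.

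Each ramp of the timer has Y_l(T) = f_l(T). By (6) this forces μ_l = μ̄_l, so its perturbed input is F_l(s,Y_j(s)).

At the end of the second pulse, Y_j = H and F_3 = 0. By (6), this happens at time 2τ. There Y_j = f_j and φ_j⁺ = 0, so (6) gives μ_j = μ̄_j.

At the end of the first pulse, the pair (s,Y_j) therefore satisfies

F_1(s,Y_j) = 0,  Y_j = H(s − τ + 1/2) + h_j − μ̄_j s.

This linear system has determinant 1 + O(δ). By (6), its unique solution is (τ,H/2). ∎

## 6. Proof of Theorem 1

Let G be the network that Lemma 4 assigns to our system.

### Every solution gives a fixed point

Take a solution and define θ_i = y_i(7) ∈ [−9,9].

**Step 1: the timers write θ into the ports.** Fix a port. When z_p first reaches 100 we have g_p ≥ 100, so π_p > 0. When z_q first reaches 100 we have g_q ≥ 100, and either y = 0 or z_p = 100. So π_q > 0 as well.

Let P = z_p(4) and Q = z_q(5). Lemma 8 gives

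P = (4π_p − 500)⁺,  100 = max(P, 34θ − 10Q − 500 + 8π_p),

Q = (5π_q − 10P)⁺,  100 = max(Q, 34θ − 1000 + 10π_q).

Write [·] for clipping to [0,100]. Eliminate π_p, treating P < 100 and P = 100 separately, and eliminate π_q in the same way. This gives

P = [5Q − 17θ − 200],  Q = [550 − 17θ − 10P].

The first right side is nondecreasing in Q and the second is nonincreasing in P, so there is at most one solution. Substitution shows that it is P = 50 − 2θ, Q = 50 + 3θ. Both values lie strictly between 0 and 100. Hence

P = 50 − 2θ,  Q = 50 + 3θ,  4π_p = 550 − 2θ,  5π_q = 550 − 17θ.  (9)

In particular P + Q − 100 = θ. Considering all ports together,

x(6) = ξ + θ,  and  x_i(7) = θ_i − y_i(7) = 0 for each port i.  (10)

**Step 2: ν_j = 0 for every valve.** We construct comparison paths z_j° for the valves. Keep the actual Y and the actual timer variables, and let x° be the resulting data vector.

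On [1,12], let z_j° increase at rate Y_j' while a_j·x° > 0, and stay constant otherwise. The slots are disjoint, so this just performs the firings in order. Firings do not increase |x°|, and the second timer pulses add at most 200m to it. So the cleanup capacities suffice, and x°(12) = 0.

Keep z° constant on [12,13] and interpolate linearly to z̄ on [13,14]. Since x(z̄) = 0, we have x° = 0 on [12,14]. The choices of z̄ and H give

0 < (z_j°)' < Y_j' almost everywhere on [13,14].  (11)

Thus z° satisfies (S2) with φ_j° = a_j·x° in place of φ_j.

Let Δ = z − z°, indexed by the valves. By (S2), φ_jΔ_j' ≥ 0 and φ_j°Δ_j' ≤ 0 almost everywhere. Put E = ½|x − x°|². Since x − x° = −Σ a_jΔ_j,

Σ_j (φ_j − φ_j°)Δ_j' = −E' − s(Σ_j ν_jΔ_j)'.

Divide by s and integrate over [1,T]. Both Δ and E vanish at the endpoints, so

∫ s⁻¹ Σ_j (φ_j − φ_j°)Δ_j' ds + ∫ s⁻² E ds = 0.

Every term is nonnegative. Hence x = x°, and φ_jΔ_j' = 0 almost everywhere.

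On [13,14] this gives φ_j = −ν_j s. If ν_j ≠ 0, then z_j' ∈ {0,Y_j'} by (S2), while Δ_j' = 0. This contradicts (11).

**Step 3.** By Step 2, the solution fires the schedule between times 6 and 7. By Lemma 6(b), the capacities are those allowed in Lemma 5. Equation (10) and Lemma 5 now give θ ∈ Fix f.

### Every fixed point gives a solution

Let θ ∈ Fix f. Set ν_j = 0 for the valves, and define the timers' ν_j by (9). Then ‖ν‖_∞ ≤ K, so Lemma 7 supplies a run.

By (8), the first pulses give z_p = 50 − 2θ_i and z_q = 50 + 3θ_i at port i. So x(6) = ξ + θ. By Lemma 5 the ports vanish at time 7, which means y_i(7) = θ_i. Substitution gives g_p(8) = 100 and then g_q(10) = 100. By (8), every timer variable ends at 100.

The cleanup valves give x(12) = 0. After time 12,

(½|x|²)' = −Σ_j (a_j·x) z_j' ≤ 0

by (S2), so x stays zero.

Now replace the valve variables on [12,14]: keep them constant until time 13, and then interpolate linearly to z̄. As in (11), the new slopes are admissible. The vector x remains zero. So y and every φ_j are unchanged, and (S1) and (S2) still hold. Now (S3) holds too, and we have a solution with the given θ.

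### Revenues and supports

In any solution, consider a gate other than a timer. It has Y_i(T) = f_i(T) and φ_i(T) = 0. This determines μ_i as an explicit rational number independent of the solution. Timers have μ_j = μ̄_j, and valves have ν_j = 0. The timers' ν_j are the affine functions of θ given by (9). By Lemma 4, the revenue vector is an explicit affine function Ψ(θ).

Let v_i be a seller of the coordinate z_{q_i}. Since ν_{q_i} = θ_i/10 − 55/17, its revenue is strictly increasing in θ_i, and Ψ is injective. It charges at least 1/6 with probability

z_{q_i}(6)/100 = 0.5 + 0.03θ_i.

This proves Rev(G) = Ψ(Fix f) and part (a).

For (b), take a valve j of the body. On [1,12], the supports of dz_j and d(Y_j − z_j) lie in its 2^k disjoint slots, and each slot meets at least one of them. So one of the two supports has at least 2^{k−1} components.

For (c), with boundedly many registers each instruction uses boundedly many valves. A valve of the body uses O(k) gates, and every other valve uses boundedly many. ∎

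## 7. Lower bounds

Write clip for clipping to [0,1]. Loop programs can compute clip, min, max and affine maps with dyadic coefficients.

We use the stack simulation of Siegelmann and Sontag [8]; see [9] for related results on iterated ReLU networks. Represent each Turing machine tape by two stacks. Encode a stack b_1b_2… as v = Σ(2b_i+1)4^{−i}. Then:

- clip(4v) tests whether the stack is nonempty;
- clip(4v−2) is its top bit b_1;
- popping gives 4v − 2b_1 − 1;
- pushing b gives (v + 2b + 1)/4.

Boolean operations are available through min and 1−b. Selection by a bit c is available through

cv = (v − B(1−c))⁺ − (−v − B(1−c))⁺ for |v| ≤ B.  (12)

So one step of a fixed machine is a fixed loop body, and a prefix of linear length loads the input.

**Theorem 2(1), and hardness in 2(2).** Take a deterministic machine that halts within 2^k steps on the given input. Let f be the constant 1 if it accepts and the constant 0 otherwise. Then Rev(G) is {Ψ(1)} or {Ψ(0)}, and the probability in Theorem 1(a) is 0.53 or 0.50. This proves both EXP-hardness claims.

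By the time hierarchy theorem, some language is decidable in time O(8^w), but not O(4^w), on inputs of length w. For this language, Theorem 1(c) gives n ≤ Cw and L = poly(w). So no algorithm runs in time 2^{n/C} poly(L).

**Hardness in Theorem 2(3).** Take a nondeterministic machine that halts within 2^k steps, makes one binary choice per step, and ignores its first choice. Start with v = θ and a penalty Π = (2−3θ)⁺. In each iteration perform

b ← clip(3v−1),  v ← 3v − 2b,  Π ← Π + min(b,1−b),

and simulate one step with choice b. At the end, add (1−a)⁺ to Π, where a is the acceptance flag. Output f(θ) = clip(θ − Π).

The fixed points are 0 and the points of [0,1] with Π = 0. If Π = 0, then θ ≥ 2/3, all choices were Boolean, and the machine accepted. Conversely, an accepting choice sequence with b_1 = 1 gives Π = 0 at θ = Σ 2b_i3^{−i}.

So Fix f = {0} if the machine rejects. Otherwise Fix f also contains a point θ ≥ 2/3. Theorem 1 and its part (a) give both hardness claims.

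**Theorem 2(4).** Let the body be the tent map v ← 2v − 4(v−1/2)⁺. Its 2^k-th iterate has exactly 2^{2^k} fixed points in [0,1]. Apply Theorem 1.

**Proof of Theorem 3.** We use the sampling method of [10], in the bounded-register form of [11,12]. Represent colours 0, 1, 2 by the vectors (−1,−1), (1,0), (0,1). For θ ∈ [0,1]², take the 16 samples

(2^w−1)θ + (t/16)(1,1),  t = 0,…,15.

For each coordinate of a sample, let v be that coordinate divided by 2^w. Repeat w times:

b ← clip(2^{w+5}(v−1/2)+1),  v ← 2v − b,

pushing b onto a stack. This extracts the integer part exactly, unless the coordinate lies within 1/32 below an integer. So at least 14 samples are decoded correctly, and their integer parts lie in one unit square.

Simulate the colouring algorithm on each sample, clipping its registers after each step and its output to [−1,1]². Let Δ be the sum of the 16 outputs, and put f(θ) = clip(θ+Δ).

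Multiplication by 2^{w+5} can be done by repeated doubling with clipping to [−1,1]. So f is computed by poly(w) instructions on boundedly many registers with bounded values. A Turing machine prints these instructions from the binary expansion of w in time poly(w). By (12), a fixed loop body can simulate one step of that machine and execute the instruction it prints. Theorem 1 gives a network with n = O(log w).

At a fixed point, let n_c count the correctly decoded samples of colour c. For i = 1,2 we have |Δ_i − (n_i − n_0)| ≤ 2. If θ_i = 1, the boundary conditions give n_i = 0. Otherwise Δ_i ≤ 0. In both cases n_i ≤ n_0 + 2, and so n_0 ≥ 4.

Colour 0 does not occur on the left or bottom side, so both θ_i are positive. Hence Δ_i ≥ 0 and n_i ≥ 2. All three colours therefore occur near (2^w−1)θ. Knowing poly(w) bits of the revenue vector locates such a square, in total time 2^{2^{o(log w)}} poly(w) = 2^{w^{o(1)}}. ∎

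## 8. Upper bounds

Components without captive buyers earn zero [1], so delete them. All remaining revenues are positive. Let B = (β_vw), and let 𝒜 be the total buyer mass. By [2, §9], there is a computable horizon s̄ of polynomial bit length such that every equilibrium price exceeds 1/s̄.

Given u > 0, call a nondecreasing right-continuous U: [1,s̄] → [0,1]^n *feasible* if U(s̄) = **1** and BU(s) ≤ us − α throughout. We use two facts from [2, §7].

- **(F1)** Every feasible U satisfies ∫ u·U ds ≤ s̄Σu_v − 𝒜. Equality holds exactly when U is an equilibrium with revenues u.
- **(F2)** Every u ∈ Rev(G) is realized by a continuous piecewise-affine U with at most 2^n pieces, for which u·U is concave. Every slope of u·U has the form u_I·v, where I is a set of sellers and B_{II}v = u_I. Each I gives at most one such number.

**Testing a revenue vector.** List the candidate slopes σ_1 > … > σ_J, where J ≤ 2^n. Introduce breakpoints 1 = s_0 ≤ … ≤ s_J = s̄ and values U⁰,…,U^J. Impose the linear constraints

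0 ≤ U⁰ ≤ … ≤ U^J = **1**,  BU^l ≤ us_l − α,  u·(U^l − U^{l−1}) = σ_l(s_l − s_{l−1}).

Linear interpolation gives a feasible U. The integral in (F1) equals

(s̄−1)u·U⁰ + ½σ_1(s̄−1)² − ½Σ_{l=1}^{J−1} (σ_l − σ_{l+1})(s̄ − s_l)².

This is a *concave* quadratic. By (F1) and (F2), u ∈ Rev(G) exactly when the constraints are feasible and the maximum is s̄Σu_v − 𝒜. Convex quadratic programs can be solved exactly in polynomial time [13]. The total time is 2^{O(n)} poly(L), which completes Theorem 2(2).

**Membership in NEXP.** Put J = 2^n. Guess an independent set I_0 and sets I_1,…,I_J of sellers. Use variables s_l and U^l with the same ordering and endpoint constraints, and put ρ^l = us_l − α − BU^l. Require that:

- ρ^l ≥ 0 for every l;
- U⁰ is supported on I_0, and ρ⁰ vanishes on I_0;
- U^l − U^{l−1} is supported on I_l, and ρ^{l−1} and ρ^l vanish on I_l.

By (F2), every u ∈ Rev(G) passes for some guess. Conversely, any solution interpolates to an equilibrium with revenues u. Pieces of length zero create no ties between neighbours: a jump by one seller would make negative the slack of a neighbour that jumped earlier or simultaneously at the same price.

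For fixed u, these constraints define a bounded polytope of size 2^{O(n)}, with coefficients affine in u. It is nonempty exactly when it has a vertex. Guess a basis for that vertex. By Cramer's rule, nonsingularity and feasibility of the basis are sign conditions on 2^{O(n)} polynomials of degree 2^{O(n)} in only the n variables u. Interpolation computes these polynomials in time 2^{O(n²)} poly(L).

Sign conditions on r polynomials of degree e in n variables can be decided in time (re)^{O(n)} times a polynomial in the coefficient length [14]. To decide the threshold problem, add the revenue threshold. To decide whether |Rev(G)| ≥ 2, use two copies of the conditions and require u ≠ u'. Both problems are therefore in NEXP. This completes Theorem 2. ∎
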